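\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\fDiff}{\widehat{\operatorname{Diff}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\an}{\mathrm{an}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title[Finitely generated groups of germs]{Finitely generated groups of germs of diffeomorphisms in arbitrary dimension}
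\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that only countably many finitely generated groups, up to isomorphism, act faithfully by formal or holomorphic germs of diffeomorphisms. The dimension, the linear parts and the ground field of characteristic zero are arbitrary. The same holds for analytic diffeomorphisms of $p$-adic polydisks. In each of these groups the non-trivial words can be enumerated by an algorithm. This gives an explicit solvable, residually torsion-free nilpotent group that is not a group of germs in any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Groups of germs}
Let $K$ be a field. We write $\fDiff(K^n,0)$ for the group of \emph{formal diffeomorphisms}: the elements of $K[[y_1,\dots,y_n]]^n$ with zero constant term and invertible linear part, under composition. For $K=\C$ it contains the group $\Diff(\C^n,0)$ of germs of holomorphic diffeomorphisms that fix the origin. By a \emph{group of germs} we mean a group that embeds into $\fDiff(K^n,0)$ for some $n$ and some field $K$ of characteristic zero.

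The holonomy group of a compact leaf of an analytic foliation is a finitely generated group of germs. This leads to the problem of finding which finitely generated groups are groups of germs; see \cite[Section 4]{CD} and, for $n=1$, \cite{Br, CCGS}. There are continuum many finitely generated groups, so a first question is whether uncountably many of them occur. In this paper we answer this question in all dimensions, and we give a new obstruction to being a group of germs.

\subsection{Countability of groups of germs}
Our main result is the following.

\begin{theorem}\label{formal}
There are only countably many isomorphism classes of finitely generated groups of germs.
\end{theorem}

\begin{corollary}\label{geometric}
Up to isomorphism, only countably many finitely generated groups
\begin{enumerate}
\item act faithfully and analytically, with a finite orbit, on some connected real or complex analytic manifold;
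\item are the holonomy group of a compact leaf of some real analytic or holomorphic foliation, of any codimension.
\end{enumerate}
\end{corollary}

Theorem \ref{formal} fails in positive characteristic, and part (1) of the corollary fails without the finite orbit (Section \ref{hypotheses}).

\subsection{Previous results}
Many groups occur already for $n=1$. \'Ecalle and Vallet found non-commuting pairs of formal diffeomorphisms tangent to the identity that satisfy non-trivial relations \cite{EV}. Cantat, Cerveau, Guirardel and Souto embedded surface groups into $\Diff(\C,0)$ \cite{CCGS}. Brudnyi embedded all finitely generated fully residually free groups into $\fDiff(\C,0)$ \cite{Br}.

In the other direction, Cerveau and D\'eserti showed that finitely generated subgroups of $\fDiff(\C^n,0)$ are residually finite \cite[Theorem B]{CD}. Martelo and Rib\'on bounded the derived length of solvable subgroups of $\Diff(\C^n,0)$ in terms of $n$ \cite{MR}. Continuum many groups satisfy both restrictions (Example~\ref{hall}).

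The results closest to ours concern birational transformations. Cornulier observed that only countably many finitely generated groups act faithfully by birational transformations; see Urech \cite[Proposition 2.2]{Ur} for a proof. Cornulier also showed that finitely generated subgroups of Cremona groups have solvable word problem \cite{Co}. Both proofs rest on the fact that the generators are given by finitely many coefficients. A germ has infinitely many coefficients, and they can generate a field of infinite transcendence degree.

We show that the \emph{relations} between finitely many germs are nevertheless determined by finitely many elements of a fixed countable set. After a rescaling and a $p$-adic embedding, Taylor's formula turns each relation into a partial differential equation of infinite order. For polynomial equations of finite order one could now use the basis theorem of Ritt and Raudenbush \cite{Ko}. Proposition \ref{determination} is our substitute in infinite order.

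Several ingredients are classical. Rankings, leaders and the idea of differentiating an equation until its linearization is non-zero come from differential algebra \cite{Ko}; compare the study of power series solutions in \cite{DL}. The $p$-adic embedding goes back to Lech \cite{Le}. It was applied to transformation groups by Bass and Lubotzky \cite{BL} and by Cantat and Xie \cite{CX}.

\subsection{Diffeomorphisms of $p$-adic polydisks}
Let $\Z_p\langle y\rangle$ be the ring of power series in $y=(y_1,\dots,y_n)$ whose coefficients lie in $\Z_p$ and tend to $0$. The elements of $\Z_p\langle y\rangle^n$ that are invertible under composition form the group $\Diff^{\an}(\Z_p^n)$ of \emph{Tate diffeomorphisms}, which is the main tool of \cite{CX}. Our method applies to it as well.

\begin{theorem}\label{padic}
Up to isomorphism, only countably many finitely generated groups embed into $\Diff^{\an}(\Z_p^n)$ for some prime $p$ and some $n$.
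\end{theorem}

\subsection{The word problem}
An effective form of the argument gives an obstruction that can be tested on a given group. No computability assumption is made on the coefficients of the generators.

\begin{theorem}\label{word}
Let $\Gamma$ be a finitely generated group of germs, or a finitely generated subgroup of $\Diff^{\an}(\Z_p^n)$. Then the set of words in the generators that are non-trivial in $\Gamma$ is recursively enumerable. In particular, if $\Gamma$ is recursively presented, then its word problem is solvable.
\end{theorem}

The following groups are a variant of a construction of P.~Hall \cite{Ha}.

\begin{example}\label{hall}
Let $G$ be the group of matrices
\[
\begin{pmatrix}1&a&c\\0&x^k&b\\0&0&1\end{pmatrix},\qquad a,b,c\in\Z[x^{\pm1}],\quad k\in\Z.
\]
For $E\subset\N=\{0,1,\dots\}$, let $C_E$ be the central subgroup of matrices with $a=b=0$ and $k=0$ such that the Taylor series of $c$ at $x=1$ involves only the powers $(x-1)^j$ with $j\in E$. Put $\Gamma_E=G/C_E$.

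These groups are $3$-generated, solvable of derived length at most $3$ and residually torsion-free nilpotent. They form continuum many isomorphism classes. If $\N\setminus E$ is not recursively enumerable, for instance if $E$ is the halting set, then $\Gamma_E$ is not a group of germs (Section \ref{proofhall}).
\end{example}

\section{Preliminaries}

\subsection{Two coefficient rings}\label{rings}
Fix a prime $p$ and variables $y=(y_1,\dots,y_n)$. We treat two cases at the same time.
\begin{itemize}
\item[(F)] Let $F$ be the completion of $\C_p(y)$ for the Gauss absolute value. Put $V=F[[t]]$, $\pi=t$ and $\|\sum c_jt^j\|_r=\max_{j<r}|c_j|$.
\item[(P)] Let $V$ be the $p$-adic completion of the local ring $\Z[y]_{(p)}$; it contains $\Z_p\langle y\rangle$. Put $\pi=p$. Let $\|c\|_r$ be $0$ if $c\in p^rV$, and $1$ otherwise.
\end{itemize}
In both cases $V$ is a complete discrete valuation ring of characteristic zero with uniformizer $\pi$. For $r\geq1$, the function $\|\cdot\|_r$ is a submultiplicative ultrametric seminorm with kernel $\pi^rV$, and $V/\pi^rV$ is complete for it. The derivations $\delta_i=\partial/\partial y_i$ extend to commuting derivations of $V$ with $\delta_i\pi=0$, and
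\[
\|c\|_r\leq\|c\|_{r+1},\qquad \|\pi c\|_{r+1}=\|c\|_r,\qquad \|\delta_ic\|_r\leq\|c\|_r .
\]

The seminorm $\|\cdot\|_1$ induces a complete absolute value $|\cdot|$ on the residue field $\kappa=V/\pi V$; in case (P) it is the trivial one. We fix a set-theoretic section $s\colon\kappa\to V$ with $\|s(c)\|_r=|c|$ for all $r$. In case (F) it is the inclusion $F\subset V$. In case (P) we write $c\in\F_p(y)$ as a reduced fraction, with denominator monic for the lexicographic order, and lift the coefficients to $\{0,\dots,p-1\}$.

\subsection{Differential equations of infinite order}
Fix $m\geq1$ and let $I=\{1,\dots,m\}\times\N^n$. For $\nu=(l,\alpha)\in I$ and $\beta\in\N^n$, put $\nu+\beta=(l,\alpha+\beta)$. We introduce a variable $U_\nu$ for each $\nu\in I$. It stands for the derivative $\delta^\alpha$ of the $l$-th unknown.

Let $A$ be the set of formal sums $H=\sum_Mc_MM$, where $M$ runs through the monomials in the $U_\nu$ and $c_M\in V$, such that for every $r$:
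\begin{itemize}
\item for each $\varepsilon>0$, only finitely many $M$ satisfy $\|c_M\|_r>\varepsilon$;
\item $c_M\in\pi^rV$ for all $M$ of sufficiently large degree.
\end{itemize}
We put $\|H\|_r=\max_M\|c_M\|_r$ and write $\deg_rH$ for the degree of $H$ modulo $\pi^r$, the degree of $0$ being $0$. Then $A$ is a $\pi$-adically complete $V$-algebra. An element lies in $\pi^rA$ if and only if all its coefficients lie in $\pi^rV$.

Suppose that a sequence $(H_j)$ in $A$ satisfies, for every $r$, the conditions $\|H_j\|_r\to0$ and $\sup_j\deg_rH_j<\infty$. Then $\sum H_j$ converges to an element of $A$, because the rings $V/\pi^rV$ are complete. All infinite sums in $A$ are of this kind. The formal identities that we use hold for polynomials and extend to $A$ by taking such sums.

A family $\Phi=(\Phi_\nu)$ in $A$ is \emph{bounded} if $\sup_\nu\|\Phi_\nu\|_r$ and $\sup_\nu\deg_r\Phi_\nu$ are finite for every $r$. For a bounded family indexed by $I$, the substitution $H\mapsto H(\Phi)=\sum c_MM(\Phi)$ is an endomorphism of the $V$-algebra $A$. If $C\geq1$ bounds the $\|\Phi_\nu\|_r$, then
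\begin{equation}\label{estimate}
\|H(\Phi)\|_r\leq\|H\|_r\,C^{\deg_rH},\qquad \deg_rH(\Phi)\leq\deg_rH\cdot\sup_\nu\deg_r\Phi_\nu .
\end{equation}
So substitution preserves bounded families. It is associative, and $\Phi\equiv\Phi'$ modulo $\pi^r$ implies $H(\Phi)\equiv H(\Phi')$ modulo $\pi^r$.

For $v\in V^m$, the \emph{jet} $J(v)=(\delta^\alpha v_l)_{(l,\alpha)\in I}$ is a bounded family in $V$. We write
\[
H[v]=H(J(v))\in V .
\]
We extend $\delta_i$ to $A$ by $\delta_iU_\nu=U_{\nu+e_i}$, where $e_1,\dots,e_n$ is the standard basis of $\N^n$. Then $(\delta_iH)[v]=\delta_i(H[v])$. We also use the derivations $\partial_\nu=\partial/\partial U_\nu$. Neither $\delta_i$ nor $\partial_\nu$ increases $\|\cdot\|_r$ or $\deg_r$.

For $M=\prod U_\nu^{k_\nu}$, put $\partial_M=\prod\partial_\nu^{k_\nu}$ and $M!=\prod k_\nu!$. Taylor's formula reads
\begin{equation}\label{taylor}
(\partial_MH)[v]=M!\cdot\big(\text{coefficient of $M$ in } H(J(v)+U)\big).
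\end{equation}
The \emph{linearization} of $H$ at $v$ is the linear part $d_vH=\sum_\nu(\partial_\nu H)[v]\,U_\nu$ of $H(J(v)+U)$.

\subsection{Leaders and elimination}
We order the elements $(l,\alpha)$ of $I$ lexicographically by $(|\alpha|,l,\alpha_1,\dots,\alpha_n)$. Every element has finitely many predecessors. Moreover $\nu<\nu+e_i$, and $\nu<\mu$ is equivalent to $\nu+e_i<\mu+e_i$.

\begin{definition}
Write a non-zero linear form in $A$ as $\pi^e\ell$, where $\ell=\sum c_\nu U_\nu\notin\pi A$. Its \emph{leader} is the largest of the finitely many $\nu$ with $\|c_\nu\|_1=\|\ell\|_1$. An element $H\in A$ is \emph{regular with leader $\nu$} if $H\equiv b+\ell$ modulo $\pi$, where $b\in V$ and $\ell\notin\pi A$ is a linear form with leader $\nu$.
\end{definition}

We want to solve regular equations for their leaders and for all derivatives of their leaders. We start with the linear step.

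\begin{lemma}\label{linear}
Let $\Lambda\subset I$ and $0\leq\theta<1$. Let $T=(a_{\nu\mu})_{\nu,\mu\in\Lambda}$ be a matrix over $\kappa$ whose rows tend to $0$ and such that
\begin{equation}\label{triangular}
|a_{\nu\mu}|\leq1\ \text{ for }\mu<\nu,\qquad |a_{\nu\nu}-1|\leq\theta,\qquad |a_{\nu\mu}|\leq\theta\ \text{ for }\mu>\nu .
\end{equation}
Then $T$ acts bijectively on the bounded families $(x_\nu)_{\nu\in\Lambda}$ in any complete ultrametric normed $\kappa$-vector space.
\end{lemma}

\begin{proof}
Write $T=T_0-T_1$, where $T_0$ has the entries $a_{\nu\mu}$ for $\mu<\nu$, the entries $1$ on the diagonal, and zeros elsewhere. For the supremum norm, $\|T_1\|\leq\theta$. The equation $T_0x=x'$ has a unique solution, found by induction on $\nu$, and the ultrametric inequality gives $\|T_0^{-1}\|\leq1$. Hence $T$ has the inverse
\begin{equation}\label{neumann}
T^{-1}=\sum_{j\geq0}(T_0^{-1}T_1)^jT_0^{-1},
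\end{equation}
whose $j$-th term has norm at most $\theta^j$.
\end{proof}

\begin{lemma}\label{elimination}
Let $S=(H_1,\dots,H_h)$ be a finite, possibly empty, tuple of regular elements with leaders $\nu_1,\dots,\nu_h$. Put $\Lambda=\bigcup_k(\nu_k+\N^n)$. There is a bounded family $\Phi=(\Phi_\nu)_{\nu\in I}$, involving only the variables $U_\mu$ with $\mu\notin\Lambda$, such that
\[
\Phi(J(v))=J(v)
\]
for every $v\in V^m$ with $H_1[v]=\dots=H_h[v]=0$.
\end{lemma}

\begin{proof}
After multiplying $H_k$ by a unit of $V$, we may assume that the coefficient of $U_{\nu_k}$ in $H_k$ is $1$. For $\nu\in\Lambda$, take the least $k$ such that $\nu=\nu_k+\beta$ for some $\beta$, and put $G_\nu=\delta^\beta H_k$. The family $(G_\nu)$ is bounded. Separating the terms of degree $0$, of degree $1$ and of higher degree, we write
\[
G_\nu=b_\nu+\ell_\nu+\pi Q_\nu .
\]
Let $a_{\nu\mu}\in\kappa$ be the coefficient of $U_\mu$ in $\ell_\nu$ modulo $\pi$.

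We claim that \eqref{triangular} holds for all $\nu\in\Lambda$ and $\mu\in I$, with a single $\theta<1$. The coefficients of the finitely many $H_k$ tend to $0$, so there is a $\theta<1$ for which their linear parts satisfy these inequalities with respect to their leaders. Suppose that a form $\sum c_\mu U_\mu$ over $\kappa$ satisfies them with respect to $\nu$. The coefficient of $U_\mu$ in its derivative under $\delta_i$ is $\delta_ic_\mu+c_{\mu-e_i}$, where the second term is absent if $\mu\notin I+e_i$. This coefficient has absolute value at most $1$. For $\mu=\nu+e_i$ it is within $\theta$ of $1$. For $\mu>\nu+e_i$ both indices exceed $\nu$, so its absolute value is at most $\theta$. The claim follows by induction on $|\beta|$. Thus Lemma \ref{linear} applies to $T=(a_{\nu\mu})_{\nu,\mu\in\Lambda}$.

For bounded families $\Theta,\Psi$ and every $r\geq0$ we have
\begin{equation}\label{newton}
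G_\nu(\Theta+\pi^r\Psi)\equiv G_\nu(\Theta)+\pi^r\ell_\nu(\Psi)\pmod{\pi^{r+1}}.
\end{equation}
Let $A'\subset A$ be the subring of series in the $U_\mu$ with $\mu\notin\Lambda$. We construct bounded families $\Phi^{(r)}$ in $A'$ such that $\Phi^{(r)}_\mu=U_\mu$ for $\mu\notin\Lambda$, and $G_\nu(\Phi^{(r)})\equiv0$ modulo $\pi^r$ for $\nu\in\Lambda$. Start with $\Phi^{(0)}_\nu=0$ for $\nu\in\Lambda$. Given $\Phi^{(r)}$, consider the reductions modulo $\pi$ of the elements $-\pi^{-r}G_\nu(\Phi^{(r)})$. By \eqref{estimate}, for some $D$ they form a bounded family in the complete space of elements of $A'/\pi A'$ of degree at most $D$. Apply $T^{-1}$ to this family and lift the coefficients by $s$. This gives a bounded family $(\Psi_\nu)_{\nu\in\Lambda}$ in $A'$, which we extend by $0$ outside $\Lambda$. By \eqref{newton} we can take $\Phi^{(r+1)}=\Phi^{(r)}+\pi^r\Psi$.

The $\pi$-adic limit $\Phi$ agrees with $\Phi^{(r)}$ modulo $\pi^r$. So it is bounded, and $G_\nu(\Phi)=0$ for all $\nu\in\Lambda$.

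Now let $v$ be a solution of $S$, and put $z=J(v)$ and $z'=\Phi(z)$. These are bounded families in $V$ that agree outside $\Lambda$, and all $G_\nu$ vanish at both. Suppose that $z'=z+\pi^r\Psi$ with $\Psi$ in $V$. Then $\Psi$ is bounded and zero outside $\Lambda$. By \eqref{newton} its reduction modulo $\pi$ lies in the kernel of $T$, so it is zero. By induction on $r$ we get $z'=z$.
\end{proof}

We write $R_S(H)=H(\Phi)$, where $\Phi$ is the family just constructed. Then $R_S(H)$ involves no variable $U_\nu$ with $\nu\in\Lambda$, and
\begin{equation}\label{same}
R_S(H)[v]=H[v]\qquad\text{for every solution $v$ of $S$.}
\end{equation}

\subsection{Finite determination}
Let $\mathcal W\subset A$ and $\mathcal C\subset V^m$ be countable sets. We call the elements of $\mathcal C$ \emph{digits}. Let $\mathcal A$ be the smallest subset of $A$ that contains $\mathcal W$ and is closed under the following operations:
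\begin{enumerate}
\item[(a)] $H\mapsto H(J(c)+\pi U)$, for $c\in\mathcal C$;
\item[(b)] $H\mapsto\pi^{-1}H$, if $H\in\pi A$;
\item[(c)] $H\mapsto\partial_\nu H$, for $\nu\in I$;
\item[(d)] $H\mapsto R_S(H)$, for finite tuples $S$ of regular elements of $\mathcal A$.
\end{enumerate}
Each element of $\mathcal A$ is obtained from $\mathcal W$ in finitely many steps, so $\mathcal A$ is countable. It depends only on $\mathcal W$ and $\mathcal C$.

\begin{proposition}\label{determination}
Let $v=\sum_{j\geq0}\pi^jc_j$ with $c_j\in\mathcal C$. There are an integer $N\geq0$ and a finite tuple $S$ of regular elements of $\mathcal A$ such that, with $a=\sum_{j<N}\pi^jc_j$, we have for all $W\in\mathcal W$
\[
W[v]=0\quad\Longleftrightarrow\quad R_S\big(W(J(a)+\pi^NU)\big)=0 .
\]
In particular, the set $\{W\in\mathcal W\mid W[v]=0\}$ takes only countably many values as $v$ runs through all such sums.
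\end{proposition}

\begin{proof}
Write $v^{(N)}=\sum_{j\geq0}\pi^jc_{N+j}$ for the tails of $v$. An \emph{equation of level $N$} is an element $H\in\mathcal A$ with $H[v^{(N)}]=0$. Let $L\subset I$ be the set of leaders of the non-zero linearizations $d_{v^{(N)}}H$, where $N$ is arbitrary and $H$ is an equation of level $N$. By Dickson's lemma there are $\nu_1,\dots,\nu_h\in L$ such that
\[
L\subset\Lambda:=\bigcup_k(\nu_k+\N^n).
\]

\emph{Step 1: every $\nu\in L$ is the leader of a regular equation of each sufficiently large level.}
Let $H$ be an equation of level $N$ whose linearization $\pi^e\ell$, with $\ell\notin\pi A$, has leader $\nu$. For $q>e$, write $v^{(N)}=b+\pi^qv^{(N+q)}$ and put $Z=U-J(v^{(N+q)})$. Since $H[v^{(N)}]=0$, we have
\[
H(J(b)+\pi^qU)=H\big(J(v^{(N)})+\pi^qZ\big)\equiv\pi^{q+e}\ell(Z)\pmod{\pi^{2q}}.
\]
By (a) and (b), the series $\pi^{-q-e}H(J(b)+\pi^qU)$ belongs to $\mathcal A$. It vanishes at $v^{(N+q)}$. It is congruent to $\ell(Z)$ modulo $\pi$, so it is regular with leader $\nu$.

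We can therefore fix a level $N$ and a tuple $S$ of regular equations of level $N$ with leaders $\nu_1,\dots,\nu_h$. Put $v'=v^{(N)}$.

\emph{Step 2: for $H\in\mathcal A$, we have $H[v']=0$ if and only if $R_S(H)=0$.}
Put $R=R_S(H)$. By \eqref{same} we have $R[v']=H[v']$, which gives one implication. For the other, suppose that $R[v']=0$ and $R\neq0$. Translation by $J(v')$ is an automorphism of $A$, so $R(J(v')+U)$ is a non-zero series without constant term. Choose a monomial of least degree that occurs in it, and write it as $MU_\mu$. The series $R'=\partial_MR$ belongs to $\mathcal A$ by (c) and (d). As $V$ is a domain of characteristic zero, \eqref{taylor} gives
\[
R'[v']=0\qquad\text{and}\qquad(\partial_\mu R')[v']\neq0 .
\]
So $R'$ is an equation of level $N$ with non-zero linearization, and the leader of this linearization lies in $L\subset\Lambda$. But $R$, and hence $R'$, involves no variable indexed by $\Lambda$. This is a contradiction.

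Finally, for $W\in\mathcal W$ the series $H=W(J(a)+\pi^NU)$ lies in $\mathcal A$ and satisfies $H[v']=W[v]$. Step 2 gives the stated equivalence. Its right-hand side depends only on $W$ and on $(N,c_0,\dots,c_{N-1},S)$, and there are countably many such tuples.
\end{proof}

\section{Proofs}

\subsection{Relations as differential equations}\label{relations}
We begin with two remarks on groups. Suppose that a group is generated by a list $f_1,\dots,f_g$ that is closed under inversion. Then the positive words in the $f_k$ that are trivial in the group are a set of defining relations. So it suffices to consider positive words.

We may also pass to normal subgroups of finite index.

\begin{lemma}\label{finiteindex}
Let $\Gamma'$ be a finitely generated group. Up to isomorphism, only countably many groups $\Gamma$ contain $\Gamma'$ as a normal subgroup of finite index. If the non-trivial words of $\Gamma'$ are recursively enumerable, then so are those of $\Gamma$.
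\end{lemma}

\begin{proof}
Choose coset representatives $\gamma_q$ for $q\in\Gamma/\Gamma'$. The group $\Gamma$ is determined by the finite group $\Gamma/\Gamma'$, the automorphisms of $\Gamma'$ induced by the $\gamma_q$, and the elements $\gamma_q\gamma_{q'}\gamma_{qq'}^{-1}$ of $\Gamma'$. Both $\Gamma'$ and its automorphism group are countable, which proves the first claim. For the second, compute the image of a word in $\Gamma/\Gamma'$. If it is trivial, rewrite the word in the generators of $\Gamma'$ by the Reidemeister--Schreier process.
\end{proof}

Now fix $g$ and put $m=gn$. We write the elements of $V^m$ as $u=(u_1,\dots,u_g)$ with $u_k\in V^n$, and we group the variables accordingly into vectors $U_{k,\alpha}$ of length $n$. Let $\mathcal R$ be the $p$-adic completion of the polynomial ring $\Z[U_\nu\mid\nu\in I]$. To each positive word $w$ in the letters $1,\dots,g$ we attach $P_w\in\mathcal R^n$ by
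\begin{equation}\label{recursion}
P_\emptyset=0,\qquad P_{kw}=P_w+\sum_{\alpha\in\N^n}\frac{p^{2|\alpha|}}{\alpha!}\,(P_w)^\alpha\,U_{k,\alpha}.
\end{equation}
The sum converges because $p^{2|\alpha|}/\alpha!\in p^{|\alpha|}\Z_p$.

Let $B\subset V$ be the subring $\C_p[y][[t]]$ in case (F), and $\Z_p\langle y\rangle$ in case (P). Elements of $B^n$ can be composed by substituting for $y$.

\begin{lemma}\label{words}
Let $u\in B^m$ and $f_k=y+p^2u_k$. Define $f_\emptyset=y$ and $f_{kw}=f_k\circ f_w$. Let $\operatorname{ev}\colon\mathcal R\to V$ be a $\Z_p$-algebra homomorphism that is continuous for every $\|\cdot\|_r$ and sends $U_{k,\alpha}$ to $\delta^\alpha u_k$. Then $f_w=y+p^2\operatorname{ev}(P_w)$ for all $w$.
\end{lemma}

\begin{proof}
If $f_w=y+p^2z$ with $z\in B^n$, then Taylor's formula gives
\[
f_{kw}=y+p^2z+p^2u_k(y+p^2z)=y+p^2\Big(z+\sum_\alpha\frac{p^{2|\alpha|}}{\alpha!}\,z^\alpha\,\delta^\alpha u_k\Big).
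\]
In both cases the sum is finite modulo each power of $\pi$. Compare with \eqref{recursion} and use induction on the length of $w$.
\end{proof}

\subsection{Proof of Theorem \ref{formal} and Corollary \ref{geometric}}\label{proofformal}
For each prime $p$ we fix elements $\tau_1,\tau_2,\dots$ of $\Z_p$ that are algebraically independent over $\Q$. For use in Section \ref{proofword}, we choose them with computable $p$-adic expansions. To do so, enumerate the non-zero integer polynomials in countably many variables. At the $j$-th step, extend the finitely many congruence conditions already imposed so that $\tau_1,\dots,\tau_j$ are fixed modulo $p^j$ and the $j$-th polynomial cannot vanish. Let $\Omega_p$ be the algebraic closure of $\Q(\tau_1,\tau_2,\dots)$ in $\C_p$. This is a countable field.

Let $\Gamma\subset\fDiff(K^n,0)$ be finitely generated, with $K$ of characteristic zero. Since $\Gamma$ is countable, we may assume that $K$ is countable. Let $R\subset K$ be the ring generated by the entries of the linear parts of the generators and of their inverses. By Noether normalization, there are an integer $d\geq1$ and algebraically independent $z_1,\dots,z_e\in R$ such that $R[1/d]$ is integral over $\Z[1/d][z_1,\dots,z_e]$. Choose a prime $p$ that does not divide $d$. Complete the $z_i$ to a transcendence basis of $K$, map this basis injectively to the $\tau_j$, and extend to an embedding $K\to\Omega_p$. It maps $R$ into the ring of integers $\mathcal O$ of a finite extension of $\Q_p$.

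We now have $\Gamma\subset\fDiff(\Omega_p^n,0)$, with linear parts in $\GL_n(\mathcal O)$. Let $\Gamma'$ be the kernel of the homomorphism from $\Gamma$ to the finite group $\GL_n(\mathcal O/p^2\mathcal O)$. It is finitely generated. By Lemma \ref{finiteindex}, it suffices to show that there are only countably many possibilities for $\Gamma'$.

Let $\varphi_1,\dots,\varphi_g$ be a generating list of $\Gamma'$ that is closed under inversion. We work in case (F). The map $\varphi\mapsto t^{-1}\varphi(ty)$ from $\Gamma'$ to $B^n$ is injective and compatible with composition. Write
\[
t^{-1}\varphi_k(ty)=y+p^2u_k\qquad\text{and}\qquad u=b+tv,
\]
where $b$ does not depend on $t$. Then $b$ and all $t$-coefficients of $v$ belong to the countable set $\mathcal C=\Omega_p[y]^m$. The linear parts of the $\varphi_k$ are congruent to the identity modulo $p^2$. So the entries of $b$, and hence those of $J(b)$, have absolute value at most $1$.

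For every monomial $M$, the polynomial $M(J(b)+tU)$ therefore satisfies $\|\cdot\|_r\leq1$ and $\deg_r<r$. It follows that $P(J(b)+tU)$ is a well-defined element of $A$ for every $P\in\mathcal R$. It satisfies $\deg_r<r$, and its seminorms are at most the largest absolute value of a coefficient of $P$. By \eqref{estimate}, the homomorphism
\[
\operatorname{ev}(P)=P(J(b)+tU)[v]
\]
is continuous, and it sends $U_{k,\alpha}$ to $\delta^\alpha u_k$.

Put $W_w=P_w(J(b)+tU)\in A^n$. By Lemma \ref{words}, the word $w$ is trivial in $\Gamma'$ if and only if $W_w[v]=0$. Let $\mathcal W$ be the set of all components of all $W_w$. The sets $\mathcal W$ and $\mathcal C$ depend only on $(p,n,g,b)$, for which there are countably many choices. For each choice, Proposition \ref{determination} leaves countably many possibilities for the set of trivial words. This proves Theorem \ref{formal}.

For part (1) of Corollary \ref{geometric}, consider the pointwise stabilizer of the finite orbit. It is a normal subgroup of finite index. By analytic continuation, its elements are determined by their Taylor series at a point of the orbit, so it is a group of germs. We conclude by Theorem \ref{formal} and Lemma \ref{finiteindex}. For part (2), the holonomy group consists of analytic germs on a transversal. It is finitely generated because it is a quotient of the fundamental group of the leaf.\qed

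\subsection{Proof of Theorem \ref{padic}}\label{proofpadic}
Let $\Gamma\subset\Diff^{\an}(\Z_p^n)$ be finitely generated. It acts on the finite set $(\Z/p^4)^n\times\GL_n(\Z/p^4)$ by
\[
\varphi\cdot(x,X)=(\varphi(x),D\varphi(x)X).
\]
Let $\Gamma'$ be the kernel of this action. For $\varphi\in\Gamma'$ we have $\varphi(0)\equiv0$ and $D\varphi(0)\equiv\mathrm{id}$ modulo $p^4$, and therefore
\[
p^{-2}\varphi(p^2y)\in y+p^2\,\Z_p\langle y\rangle^n .
\]
This rescaling is injective and compatible with composition. So $\Gamma'$ is isomorphic to a group generated by a list $f_k=y+p^2u_k$, $1\leq k\leq g$, that is closed under inversion.

We work in case (P). Here $\mathcal R\subset A$, and $\operatorname{ev}(P)=P[u]$ satisfies the assumptions of Lemma \ref{words}. Put $W_w=P_w$ and $v=u$. The word $w$ is trivial in $\Gamma'$ if and only if $W_w[v]=0$. Every element of $\Z_p\langle y\rangle^m$ is a sum $\sum p^jc_j$ with digits in $\mathcal C=\Z[y]^m$. By Proposition \ref{determination}, there are countably many possibilities for $\Gamma'$ for each $(p,n,g)$. Lemma \ref{finiteindex} completes the proof.\qed

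\subsection{Proof of Theorem \ref{word}}\label{proofword}
By Lemma \ref{finiteindex} it suffices to treat the subgroup $\Gamma'$ of Section \ref{proofformal} or Section \ref{proofpadic}, whose notation we keep. Fix $N$, $a$ and $S$ as in Proposition \ref{determination}. The algorithm may depend on these data and on the finitely many steps by which $S$ is constructed. A word $w$ is non-trivial if and only if
\[
Y_w:=R_S\big(W_w(J(a)+\pi^NU)\big)\neq0 .
\]
We show that $Y_w$ can be approximated by an algorithm that takes $w$ as an input.

Only finitely many digits are used to construct $S$, $a$ and the $W_w$; in case (F) we count $b$ among them. In case (F), their coefficients lie in a finite extension of $\Q_p$. We choose a number field $K_0$ that is dense in this extension and put $V_0=K_0(y)[t]$. In case (P) we put $V_0=\Z[y]_{(p)}$. The ring operations and the seminorms of $V_0$ are computable.

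Call a bounded family $(H_\nu)$ in $A$ \emph{computable} if there are two algorithms as follows:
\begin{itemize}
\item given $r$, the first returns a common upper bound for all $\|H_\nu\|_r$ and $\deg_rH_\nu$;
\item given $\nu$, $r$ and a rational $\varepsilon>0$, the second returns a polynomial $H'$ with coefficients in $V_0$ such that $\|H_\nu-H'\|_r\leq\varepsilon$.
\end{itemize}
A single element of $A$ or of $V$ is a family with one member. We go through the constructions in turn.

\emph{The digits.} In case (P) they lie in $V_0^m$. In case (F), each of their coefficients is a simple root of a polynomial over $\Q(\tau_1,\tau_2,\dots)$. The $\tau_j$ are computable. So Newton's method, started at a sufficiently close element of $K_0$, computes this root to any given precision.

\emph{The series $W_w$.} The recursion \eqref{recursion} computes the polynomial $P_w$ modulo $p^j$ from $w$ and $j$. This settles case (P). In case (F) it determines $W_w$ up to an error of seminorm at most $|p|^j$, and we have $\|W_w\|_r\leq1$ and $\deg_rW_w<r$. So $W_w$ is computable, uniformly in $w$.

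\emph{Substitution.} Let $H$ and $\Phi$ be computable. Let $D$ bound $\deg_rH$, and let $C\geq1$ bound the $\|\Phi_\nu\|_r$. Take an $\varepsilon$-approximation $H'$ of $H$ and discard its terms of degree greater than $D$. By \eqref{estimate}, we have $\|H(\Phi)-H'(\Phi)\|_r\leq\varepsilon C^D$. The series $H'(\Phi)$ is a polynomial in finitely many $\Phi_\nu$, so it can be approximated. The required upper bounds also come from \eqref{estimate}. Thus algorithms for $H(\Phi)$ are obtained effectively from those for $H$ and $\Phi$. This covers operation (a).

\emph{Derivations and divisions.} The derivations $\delta_i$ and $\partial_\nu$ increase neither seminorms nor degrees, so they can be applied to approximations. To divide $H\in\pi A$ by $\pi$, approximate it for $\|\cdot\|_{r+1}$ with $\varepsilon<1$, discard the part of degree $0$ in $t$ in case (F), and divide. This covers (b) and (c). The inverse of a computable unit of $V$ is computable too: invert sufficiently good approximations modulo $\pi^r$.

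\emph{Elimination.} Consider Lemma \ref{elimination} for a fixed tuple of computable regular elements. Its leaders and a rational value of $\theta$ are finite data, which we build into the algorithm. By the preceding paragraph, the family $(G_\nu)$ is computable. The operator $T_0^{-1}$ is given by a finite recursion for each $\nu$. The operator $T_1$ is a substitution into a computable family of linear forms. Truncating \eqref{neumann} after $j$ terms changes $T^{-1}$ by an operator of norm at most $\theta^j$. So $T^{-1}$ can be applied effectively to computable families modulo $\pi$, and it increases neither norms nor degrees. The lift by $s$ is effective as well. Hence algorithms for $\Phi^{(r+1)}$ are obtained effectively from those for $\Phi^{(r)}$. Since $\Phi\equiv\Phi^{(r)}$ modulo $\pi^r$, the family $\Phi$ is computable. This covers (d).

It follows that the members of $S$ are computable, and then that the components of $Y_w$ are computable, uniformly in $w$. Such a component is non-zero if and only if, for some $r$ and $\varepsilon$, the approximation $H'$ returned by the algorithm satisfies $\|H'\|_r>\varepsilon$. Running through all $(w,r,\varepsilon)$ enumerates the non-trivial words.

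If $\Gamma$ is recursively presented, then its trivial words are recursively enumerable as well, so its word problem is solvable.\qed

\subsection{Proof of Example \ref{hall}}\label{proofhall}
Write $e_{ij}(c)$ for the elementary matrices. The group $G$ is generated by $\operatorname{diag}(1,x,1)$, $e_{12}(1)$ and $e_{23}(1)$. Indeed, conjugation yields all $e_{12}(x^k)$ and $e_{23}(x^k)$, and commutators of these yield all $e_{13}(x^k)$. The matrices $e_{13}(c)$ form a central subgroup with metabelian quotient. So $\Gamma_E$ has derived length at most $3$.

For $q\geq2$, let $R_q=\Z[x^{\pm1}]/(x-1)^q$, and let $G_q$ be the image of $G$ in $\GL_3(R_q)$. It acts on $R_q^3\cong\Z^{3q}$ by unipotent triangular matrices in a suitable basis, so it is nilpotent. The image $C_{E,q}$ of $C_E$ corresponds to the span of the $(x-1)^j$ with $j\in E$ and $j<q$, which is a direct summand of $R_q$. The group $G_q/C_{E,q}$ has a normal series with quotients $\Z$, $R_q^2$ and $R_q/C_{E,q}$, so it is torsion-free. By the definition of $C_E$, every non-trivial element of $\Gamma_E$ has non-trivial image in $G_q/C_{E,q}$ for large $q$. Hence $\Gamma_E$ is residually torsion-free nilpotent.

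The element $e_{13}((x-1)^j)$ is trivial in $\Gamma_E$ if and only if $j\in E$. So different sets $E$ give different normal subgroups of $G$. There are only countably many homomorphisms from $G$ to a given countable group, so the $\Gamma_E$ form continuum many isomorphism classes. Finally, a word for $e_{13}((x-1)^j)$ can be computed from $j$. If $\Gamma_E$ is a group of germs, then Theorem \ref{word} shows that $\N\setminus E$ is recursively enumerable.\qed

\section{Remarks}

\subsection{The role of the hypotheses}\label{hypotheses}
Camina proved that every countably based pro-$p$ group embeds into $\fDiff(\F_p,0)$ \cite{Ca}. Finitely generated torsion-free nilpotent groups are residually finite $p$-groups \cite{Gr}, so each $\Gamma_E$ embeds into its pro-$p$ completion. Hence all the groups of Example \ref{hall} embed into $\fDiff(\F_p,0)$. Theorems \ref{formal} and \ref{word} are therefore false in characteristic $p$, even in dimension one.

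Every finitely generated group is the deck group of a connected covering of a punctured sphere. So it acts freely and holomorphically on a connected Riemann surface, and the finite orbit in Corollary \ref{geometric} cannot be omitted.

\subsection{Further questions}
Our results limit the class of finitely generated groups of germs, but they do not characterize it. The proof of Theorem \ref{word} detects when the series $Y_w$ is non-zero; it gives no way to certify that $Y_w$ is zero.

\begin{question}
Does every finitely generated group of germs have solvable word problem?
\end{question}

In Proposition \ref{determination}, the level $N$ and the tuple $S$ depend on the solution $v$, and $S$ may contain auxiliary equations that are not relations. So the following stronger finiteness property remains open.

\begin{question}
Is $\fDiff(\C^n,0)$ equationally Noetherian, that is, is every system of equations in finitely many unknowns over this group equivalent to a finite subsystem?
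\end{question}

\end{document}
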